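\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathcal{Q}}
\def\EE{\mathrm{E}}
\def\eps{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\title{A short proof of the multifractal formalism\\ for Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bertacco's theorem on the singularity spectrum and the $L^q$-spectrum of Gaussian multiplicative chaos, for general log-correlated fields, in every dimension and in the whole subcritical phase. The idea is to measure the dyadic shells around a point instead of the balls. On a shell the Girsanov shift is constant up to a bounded error, so the classical moment bound is the only estimate needed. We also show by an example that the formula for the $L^q$-spectrum at negative $q$ requires either a condition on the boundary or packings that stay inside the domain.
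\end{abstract}

\section{Introduction}

This note gives a short proof that subcritical \emph{Gaussian multiplicative chaos} (GMC) obeys the multifractal formalism. Rhodes and Vargas formulated the result in \cite[Section~4]{RV}, where earlier work in dimension one is discussed, and Bertacco proved it for general log-correlated fields in \cite[Theorem~3.1]{Bertacco}. His is the only proof we know in this generality, and it is the one on which recent work such as \cite{Cai} relies. Its difficult step is to find the local dimension of one chaos measure at the typical points of another. We reduce that step to one application of Girsanov's theorem and a geometric series. We first recall the objects involved.

\paragraph{Gaussian multiplicative chaos}
Let $X$ be a centred Gaussian field on a bounded domain $D\subset\R^d$, with covariance kernel
\begin{equation}\label{eq:cov}
K(x,y)=-\log|x-y|+g(x,y)\,,\qquad g\in C(\bar D\times\bar D)\,.
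\end{equation}
For $\gamma^2<2d$, the theory founded by Kahane \cite{Kahane} gives a meaning, by regularization, to the random measure
\[
M_\gamma(\d x)=e^{\gamma X(x)-\frac12\gamma^2\E[X(x)^2]}\,\d x\,;
\]
see \cite{Berestycki,BP,RV,RoV}. The moments of the mass of a small ball are governed by the exponent
\[
\xi(q):=\Big(d+\frac{\gamma^2}{2}\Big)q-\frac{\gamma^2}{2}q^2\,.
\]

\paragraph{Multifractal analysis}
Let $\mu$ be a finite measure on $D$, and write $B(x,r)$ for closed balls. The local dimension of $\mu$ (where the limit exists), its level sets and the \emph{singularity spectrum} are
\[
\dim_\mu(x):=\lim_{r\searrow0}\frac{\log\mu(B(x,r))}{\log r}\,,\qquad
\EE_\mu(\alpha):=\{x\in D:\dim_\mu(x)=\alpha\}\,,\qquad
\d_\mu(\alpha):=\dimH\EE_\mu(\alpha)\,.
\]
Here $\dimH$ is Hausdorff dimension and $\dimH\emptyset=0$. The \emph{$L^q$-spectrum} is
\begin{equation}\label{eq:tau}
\tau_\mu(q):=\limsup_{r\searrow0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{-\log r}\,,\qquad q\in\R\,,
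\end{equation}
where the supremum runs over \emph{packings}, that is, families of disjoint balls $B(x_i,r)$ with $x_i\in D$. For a function $\tau$ on $\R$, put $\tau^*(\alpha):=\max\{0,\inf_{q\in\R}(\alpha q+\tau(q))\}$. The \emph{multifractal formalism} of Frisch and Parisi \cite{FP} is the identity $\d_\mu=\tau_\mu^*$.

\subsection{Main results}

\paragraph{Multifractal analysis of GMC}
Let $0<\gamma^2<2d$ and $q_\pm:=\pm\sqrt{2d}/|\gamma|$. Theorem~\ref{th:main} identifies the singularity spectrum of $M_\gamma$ as
\[
f(\alpha):=\begin{cases}
d-\frac12\Big(\frac{d-\alpha}{\gamma}+\frac\gamma2\Big)^2\,,&\text{if }\Big(\sqrt d-\frac{|\gamma|}{\sqrt2}\Big)^2\le\alpha\le\Big(\sqrt d+\frac{|\gamma|}{\sqrt2}\Big)^2\,,\\
0\,,&\text{otherwise}\,,
\end{cases}
\]
and its $L^q$-spectrum as
\[
T(q):=\begin{cases}
-\xi'(q_-)\,q\,,&\text{if }q\le q_-\,,\\
d-\xi(q)\,,&\text{if }q_-\le q\le q_+\,,\\
-\xi'(q_+)\,q\,,&\text{if }q\ge q_+\,.
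\end{cases}
\]
Remark~\ref{rem:boundary} explains the role of $\partial D$ when $q<0$. The results we use without proof are the existence of GMC, the finiteness of its moments, Girsanov's theorem, Kahane's inequality and the mass distribution principle. All five are also assumed in \cite{Bertacco}, and we use nothing that is proved there.

\paragraph{Idea of the proof and earlier work}
As in \cite{RV,Bertacco}, we bound $\d_{M_\gamma}$ from below by placing a second chaos $M_\beta$ on each level set. This strategy comes from multiplicative cascades \cite{Barral}. Weighting the probability by the random measure goes back to Kahane and Peyri\`ere \cite{KP}, and was used for the exact dimensionality of GMC in \cite{FJ}.

Seen from an $M_\beta$-typical point $x$, the measure $M_\gamma(\d y)$ acquires a density comparable to $|x-y|^{-\beta\gamma}$, so the mass of a ball around $x$ becomes a singular integral. In \cite[Appendix~A]{Bertacco} this integral is handled by factoring out the regularized field, controlling its oscillation with the Borell--TIS and Dudley inequalities, rescaling the remainder, and proving separate bounds on positive and negative moments of singular integrals.

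We never form the singular integral. On a shell at distance of order $2^{-n}$ from $x$, the density is comparable to the constant $2^{n\beta\gamma}$. Moments of both signs of the mass of that shell are therefore already known, and they determine its almost sure rate of decay. Only then do we add up the shells, which is a deterministic step. Dyadic shells are a familiar device for estimating singular integrals of GMC, see \cite{DKRV} and \cite[Appendix~A]{Bertacco}. The saving comes from finishing the probabilistic argument before summing them.

The remaining steps are standard, and we include their proofs. The upper bound on $\tau_{M_\gamma}$ is essentially the first moment argument of \cite[Section~3]{Bertacco}. A maximal packing takes the place of Besicovitch's covering theorem, and no modulus of continuity for $M_\gamma$ is needed. We do not revisit the applications to time-changed Brownian motions in \cite{Bertacco}.

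\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets out the background. Section~\ref{sec:main} states the theorem and deduces it from Proposition~\ref{pr:key}, which is proved by the shell argument in Appendix~\ref{app:key}. Appendix~\ref{app:gauss} states the two Gaussian tools and recalls how the classical moment bound is obtained.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic notation}
We write $a\lesssim b$ when $a\le Cb$ for a deterministic constant $C$ that depends on neither scale nor location. Measures on $D$ are extended by zero to $\R^d$, and $|A|$ is the Lebesgue measure of $A$. Let $\Q_n$ be the family of half-open dyadic cubes of side $2^{-n}$ that meet $D$, so that $\#\Q_n\lesssim2^{nd}$. The one containing $x\in D$ is $Q_n(x)$. We write $3Q$ for the union of $Q$ and its $3^d-1$ dyadic neighbours. Thus
\begin{equation}\label{eq:sandwich}
B(x,2^{-n})\subset3Q_n(x)\subset B(x,2\sqrt d\,2^{-n})\,.
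\end{equation}

\subsection{Properties of Gaussian multiplicative chaos}
Let $\psi\in C_c^\infty(\R^d)$ be a radial probability density. Extend $X$ by zero outside $D$, and let $X_\eps$ be its convolution with $\eps^{-d}\psi(\cdot/\eps)$. This is a continuous Gaussian field, whose covariance $K_\eps$ is obtained by mollifying $K$ in both variables. Set
\[
M_\gamma^\eps(\d x):=e^{\gamma X_\eps(x)-\frac12\gamma^2K_\eps(x,x)}\,\d x\,.
\]

\begin{proposition}[{\cite[Theorem~1.1]{Berestycki}}]\label{pr:exist}
For $\gamma^2<2d$ there is a random finite measure $M_\gamma$ on $D$ such that $M_\gamma^\eps(A)\to M_\gamma(A)$ in $L^1(\P)$ as $\eps\searrow0$, for every Borel set $A\subset D$. In particular, $\E[M_\gamma(A)]=|A|$.
\end{proposition}

The next bound is classical; see \cite[Theorem~2.14]{RV} and \cite[Section~3.8]{BP}. Since we need it up to the boundary for $q\ge0$, we recall its proof in Appendix~\ref{app:gauss}.

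\begin{proposition}\label{pr:moments}
Let $\gamma^2<2d$ and $q\gamma^2<2d$. There is $r_0=r_0(D)>0$ such that
\[
\E[M_\gamma(B(x,r))^q]\lesssim r^{\xi(q)}\,,\qquad 0<r\le r_0\,,
\]
for all balls if $q\ge0$, and for all balls contained in $D$ if $q<0$.
\end{proposition}

From now on, $n\ge1$ is always so large that $6\sqrt d\,2^{-n}\le r_0$. Suppose that a Borel set $A$ contains a cube of side $2^{-n}$ and lies in a cube of side $6\cdot2^{-n}$, and that $A\subset D$ if $q<0$. Comparison with an outer or an inner ball gives
\begin{equation}\label{eq:moments}
\E[M_\gamma(A)^q]\lesssim2^{-n\xi(q)}\,.
\end{equation}
The case $q=-1$ shows that, almost surely, $M_\gamma$ charges every ball centred in $D$. Also, $M_\gamma$ almost surely has no atoms, because for $q>1$ with $q\gamma^2<2d$ we have
\[
\E\sum_{Q\in\Q_n}M_\gamma(Q)^q\lesssim2^{-n(q-1)(d-q\gamma^2/2)}\longrightarrow0\,.
\]

\subsection{Hausdorff dimension}
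We use the mass distribution principle in the following form.

\begin{proposition}[{\cite[Proposition~2.3]{Falconer}}]\label{pr:mdp}
Let $\nu$ be a finite Borel measure on $\R^d$ and $E$ a Borel set with $\nu(E)>0$. If $\dim_\nu(x)=s$ for every $x\in E$, then $\dimH E\ge s$.
\end{proposition}

\subsection{Multifractal analysis of measures}
Let $\mu$ be a finite measure on $D$ that charges every ball centred in $D$. Define $\tau_\mu^\circ$ as in \eqref{eq:tau}, using only packings whose balls are contained in $D$. Clearly $\tau^\circ_\mu\le\tau_\mu$. Both functions are convex by H\"older's inequality. Since $\sum a_i^\lambda\le(\sum a_i)^\lambda$ for $a_i\ge0$ and $\lambda\ge1$, both also satisfy
\begin{equation}\label{eq:homog}
\tau(\lambda q)\le\lambda\tau(q)\,,\qquad\lambda\ge1\,.
\end{equation}
The following is an elementary case of a well-known inequality, cf.\ \cite{BMP}.

\begin{lemma}\label{lm:packing}
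If $\EE_\mu(\alpha)\ne\emptyset$, then $\d_\mu(\alpha)\le\alpha q+\tau^\circ_\mu(q)$ for every $q\in\R$.
\end{lemma}

\begin{proof}
We may assume $\tau_\mu^\circ(q)<\infty$. Fix $s>\tau^\circ_\mu(q)$ and $\delta>0$. Then $\EE_\mu(\alpha)$ is covered by the sets
\[
E_k:=\big\{x: B(x,r)\subset D\text{ and }\mu(B(x,r))^q\ge r^{\alpha q+\delta}\text{ for all }r\le1/k\big\}\,,\qquad k\ge1\,.
\]
If $E_k\neq\emptyset$, take a maximal family of disjoint balls of radius $r$ centred in $E_k$. For small $r$, their number $N_r\ge1$ satisfies $N_r\,r^{\alpha q+\delta}\le r^{-s}$. By maximality the doubled balls cover $E_k$, so $\dimH E_k\le\alpha q+\delta+s$. Take the union over $k$, and let $\delta\searrow0$ and $s\searrow\tau^\circ_\mu(q)$.
\end{proof}

\section{Multifractal analysis of Gaussian multiplicative chaos}\label{sec:main}

We say that $D$ satisfies the \emph{corkscrew condition} if there is $c>0$ such that $B(x,r)\cap D$ contains a ball of radius $cr$ whenever $x\in D$ and $0<r\le c$. Cubes, convex domains and Lipschitz domains all do.

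\begin{theorem}\label{th:main}
Let $D\subset\R^d$, $d\ge1$, be a bounded domain, let $X$ have covariance \eqref{eq:cov}, and let $0<\gamma^2<2d$.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item For each $\alpha\ge0$, almost surely $\d_{M_\gamma}(\alpha)=T^*(\alpha)=f(\alpha)$.
\item Almost surely, $\tau^\circ_{M_\gamma}=T$ on $\R$ and $\tau_{M_\gamma}=T$ on $[0,\infty)$.
\item If $D$ satisfies the corkscrew condition, then almost surely $\tau_{M_\gamma}=T$ on $\R$. Hence, for each $\alpha\ge0$, almost surely $\d_{M_\gamma}(\alpha)=\tau^*_{M_\gamma}(\alpha)=f(\alpha)$.
\end{enumerate}
\end{theorem}

As in \cite{Bertacco}, the null set in (i) may depend on $\alpha$. For $\gamma=0$ the formulas are undefined and $M_\gamma$ is Lebesgue measure.

\begin{remark}\label{rem:boundary}
No boundary condition is stated in \cite[Theorem~3.1]{Bertacco}, whose proof is written for a cube. Without one, however, (iii) is false. Take $D=\{(u,v):0<u<1,\ |v|<e^{-1/u}\}$, and let $X$ be the restriction to $D$ of a Gaussian free field on a large disc. The ball $B_r:=B((r,0),r)$ satisfies $\E[M_\gamma(B_r)]\le4re^{-1/(2r)}$. By Markov's inequality and Borel--Cantelli, almost surely $M_\gamma(B_r)\le e^{-1/(4r)}$ for all small $r$ of the form $2^{-n}$. Hence $\tau_{M_\gamma}(q)=\infty$ for every $q<0$. Parts (i) and (ii) show that the formalism does hold on every bounded domain once the packings are kept inside it.
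\end{remark}

The theorem rests on the following proposition, in which both measures are built from the same field.

\begin{proposition}\label{pr:key}
Let $\beta^2<2d$ and $\gamma^2<2d$. Almost surely, for $M_\beta$-almost every $x\in D$,
\[
\dim_{M_\gamma}(x)=d+\frac{\gamma^2}{2}-\beta\gamma\,.
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

We parametrize the exponents by $\alpha_p:=\xi'(p)=d+\gamma^2/2-p\gamma^2$. As $p$ runs over $[q_-,q_+]$, $\alpha_p$ runs over the interval in the definition of $f$, and
\[
f(\alpha_p)=d-\frac{p^2\gamma^2}{2}\,,\qquad f(\alpha_p)-q\alpha_p=d-\xi(q)-\frac{\gamma^2}{2}(p-q)^2\,.
\]
The last expression is largest when $p$ is closest to $q$. Since $f(\alpha_{q_\pm})=0$, it follows that
\begin{equation}\label{eq:dual}
T(q)=\max_{p\in[q_-,q_+]}\big\{f(\alpha_p)-q\alpha_p\big\}\,,\qquad q\in\R\,.
\end{equation}
This also gives $T^*=f$. Indeed, for $|p|\le q_+$ we have $q\alpha_p+T(q)\ge f(\alpha_p)$, with equality at $q=p$. For $\pm p>q_+$, the value at $q=q_\pm$ is $-\gamma^2q_\pm(p-q_\pm)<0$.

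We need a lower bound on $\d_{M_\gamma}$ and an upper bound on $\tau_{M_\gamma}$.

\begin{lemma}\label{lm:lower}
For each $p\in(q_-,q_+)$, almost surely $\d_{M_\gamma}(\alpha_p)\ge f(\alpha_p)>0$.
\end{lemma}

\begin{proof}
Let $\beta=p\gamma$, and apply Proposition~\ref{pr:key} to the pairs $(\beta,\gamma)$ and $(\beta,\beta)$. Almost surely, the non-zero measure $M_\beta$ is carried by the Borel set $\EE_{M_\gamma}(\alpha_p)\cap\EE_{M_\beta}(d-\beta^2/2)$. By Proposition~\ref{pr:mdp}, this set has dimension at least $d-\beta^2/2=f(\alpha_p)$.
\end{proof}

\begin{lemma}\label{lm:upper}
Almost surely, $\tau_{M_\gamma}\le T$ on $[0,\infty)$ and $\tau^\circ_{M_\gamma}\le T$ on $(-\infty,0)$.
\end{lemma}

\begin{proof}
Fix $q\in[q_-,q_+]$ and set
\[
Z_n:=\sum_{Q\in\Q_n}M_\gamma(3Q)^q\quad\text{if }q\ge0\,,\qquad
Z_n:=\sum_{Q\in\Q_n,\ Q\subset D}M_\gamma(Q)^q\quad\text{if }q<0\,.
\]
Since $q_+<q_+^2=2d/\gamma^2$, \eqref{eq:moments} gives $\E[Z_n]\lesssim2^{nT(q)}$. By Markov's inequality and Borel--Cantelli, almost surely $Z_n\le n^22^{nT(q)}$ for all large $n$.

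Consider a packing $(B(x_i,r))_i$ with $r$ small. If $q\ge0$, choose $n$ with $r\le2^{-n}<2r$. Then $B(x_i,r)\subset3Q_n(x_i)$, and each cube contains a bounded number of centres. If $q<0$ and the balls lie in $D$, choose $n$ with $r/2<\sqrt d\,2^{-n}\le r$. Then the cubes $Q_n(x_i)\subset B(x_i,r)$ are distinct and lie in $D$. In both cases $\sum_iM_\gamma(B(x_i,r))^q\lesssim Z_n$, which proves the bound at $q$.

Almost surely the bounds hold on a countable dense subset of $[q_-,q_+]$ containing $0$ and $q_\pm$. By convexity of the spectra and continuity of $T$, they hold on all of $[q_-,q_+]$. They extend beyond $q_\pm$ by \eqref{eq:homog}, as $T(\lambda q_\pm)=\lambda T(q_\pm)$ for $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lm:lower} to all rational $p\in(q_-,q_+)$. By Lemma~\ref{lm:packing} and \eqref{eq:dual}, almost surely
\[
\tau_{M_\gamma}(q)\ge\tau^\circ_{M_\gamma}(q)\ge\sup_{p\in\mathbb Q\cap(q_-,q_+)}\big\{f(\alpha_p)-q\alpha_p\big\}=T(q)\qquad\text{for all }q\in\R\,.
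\]
Together with Lemma~\ref{lm:upper}, this proves (ii). Lemma~\ref{lm:packing} now gives $\d_{M_\gamma}\le T^*=f$. The reverse inequality is trivial where $f(\alpha)=0$, and is Lemma~\ref{lm:lower} where $f(\alpha)>0$. This proves (i).

Under the corkscrew condition, each ball of a packing of small radius $r$ contains a ball of radius $cr$ lying in $D$. For $q<0$, passing to these smaller balls can only increase the sum in \eqref{eq:tau}. Hence $\tau_{M_\gamma}=\tau^\circ_{M_\gamma}$ on $(-\infty,0)$, and (iii) follows.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr:key}}\label{app:key}

For $Q\in\Q_n$ with dyadic parent $\hat Q$, define the \emph{shell} $A_Q:=3\hat Q\setminus3Q$. It consists of $6^d-3^d$ dyadic cubes of side $2^{-n}$, and
\begin{equation}\label{eq:distance}
2^{-n}\le|x-y|\le4\sqrt d\,2^{-n}\,,\qquad x\in Q\,,\ y\in A_Q\,.
\end{equation}
Call $Q$ \emph{interior} if the closure of $3\hat Q$ lies in $D$.

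\begin{lemma}\label{lm:shell}
Let $\beta^2<2d$, $\gamma^2<2d$ and $t\in[-1,1]$. For all interior $Q\in\Q_n$,
\[
\E\big[M_\beta(Q)\,M_\gamma(A_Q)^t\big]\lesssim|Q|\,2^{n\beta\gamma t}\,\E\big[M_\gamma(A_Q)^t\big]\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov} and \eqref{eq:distance}, for all sufficiently small $\eps$ we have $|K_\eps-n\log2|\le C$ on $Q\times A_Q$, where $C:=\|g\|_\infty+\log(5\sqrt d)$. Put $\Lambda:=e^{C|\beta\gamma|}2^{n\beta\gamma t}$ and let $N>0$. Fubini's theorem and Girsanov's theorem (Lemma~\ref{lm:girsanov}) give, for either sign of $t$,
\begin{align*}
\E\Big[M^\eps_\beta(Q)\,\big(M^\eps_\gamma(A_Q)^t\wedge N\big)\Big]
&=\int_Q\E\bigg[\Big(\int_{A_Q}e^{\beta\gamma K_\eps(x,y)}M_\gamma^\eps(\d y)\Big)^t\wedge N\bigg]\d x\\
&\le|Q|\;\E\Big[\big(\Lambda\,M^\eps_\gamma(A_Q)^t\big)\wedge N\Big]\,.
\end{align*}
As $\eps\searrow0$, $M_\beta^\eps(Q)$ converges in $L^1(\P)$, while the truncated factors are bounded and converge in probability. So the inequality between the first and last expressions passes to the limit. Now let $N\nearrow\infty$.
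\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Put
\[
a:=d+\frac{\gamma^2}{2}-\beta\gamma=d-\frac{\beta^2}{2}+\frac{(\beta-\gamma)^2}{2}>0\,,
\]
so that $\xi(t)-\beta\gamma t=at-\gamma^2t^2/2$. Let $m_n(x):=M_\gamma(A_{Q_n(x)})$, and let $D_n\subset D$ be the union of the interior cubes of $\Q_n$. Every $x\in D$ belongs to $D_n$ for all large $n$. For $0<|t|\le1$, summing Lemma~\ref{lm:shell} over the interior cubes and using \eqref{eq:moments} yields
\[
\E\int_{D_n}\big(2^{na}m_n(x)\big)^t\,M_\beta(\d x)\lesssim2^{n\gamma^2t^2/2}\,.
\]
Since $\gamma^2/2<d$, these bounds are summable in $n$ after multiplication by $2^{-ndt^2}$. Hence, almost surely, for $M_\beta$-almost every $x$,
\[
\big(2^{na}m_n(x)\big)^t\le2^{ndt^2}\qquad\text{for all large }n\,.
\]
The choices $t=\pm1/k$ give $|a+n^{-1}\log_2m_n(x)|\le d/k$ for all large $n$. As this holds for every integer $k\ge1$, we get $m_n(x)=2^{-n(a+o(1))}$.

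The shells $A_{Q_j(x)}=3Q_{j-1}(x)\setminus3Q_j(x)$, $j>n$, partition $3Q_n(x)\setminus\{x\}$. Since $M_\gamma$ has no atoms and $a>0$,
\[
M_\gamma(3Q_n(x))=\sum_{j>n}m_j(x)=2^{-n(a+o(1))}\,.
\]
By \eqref{eq:sandwich} and the monotonicity of $r\mapsto M_\gamma(B(x,r))$, this means that $\dim_{M_\gamma}(x)=a$.
\end{proof}

\section{Gaussian toolbox}\label{app:gauss}

Nothing in this appendix is new. In the two lemmas, $Y$ and $Y'$ are continuous centred Gaussian fields on a compact set $S\subset\R^d$, with covariances $R$ and $R'$.

\begin{lemma}[Girsanov's theorem, {\cite[Theorem~2.1]{RVnotes}}]\label{lm:girsanov}
For $x\in S$, $\beta\in\R$ and bounded continuous $F:C(S)\to\R$,
\[
\E\big[e^{\beta Y(x)-\frac12\beta^2R(x,x)}F(Y)\big]=\E\big[F(Y+\beta R(x,\cdot))\big]\,.
\]
\end{lemma}

\begin{lemma}[Kahane's inequality, {\cite{Kahane}, \cite[Theorem~2.2]{RVnotes}}]\label{lm:kahane}
If $R\le R'$ pointwise and $F:[0,\infty)\to\R$ is convex and Lipschitz, then
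\[
\E\Big[F\Big(\int_Se^{Y(u)-\frac12R(u,u)}\d u\Big)\Big]\le\E\Big[F\Big(\int_Se^{Y'(u)-\frac12R'(u,u)}\d u\Big)\Big]\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:moments}]
Mollification preserves the order of kernels. By $L^1$-convergence and exhaustion by compact sets, Lemma~\ref{lm:kahane} therefore applies to the total chaos masses of two log-correlated fields on a bounded open set. By monotone approximation it applies to $F(z)=z^q$, with the inequality reversed for $0<q<1$. Adding an independent centred Gaussian constant of variance $v$ to a field multiplies the $q$-th moment of its chaos by $e^{\gamma^2v(q^2-q)/2}$. Consequently, if two kernels differ by at most $v$, the corresponding $q$-th moments agree up to a factor $e^{\gamma^2v|q^2-q|/2}$.

Fix a ball $B_0=B(x_0,r_0)\subset D$. By theorems of Kahane \cite{Kahane} and of Robert and Vargas \cite{RoV}, stated as \cite[Theorems~2.11 and~2.12]{RV}, we have $\E[M_\gamma(B_0)^q]<\infty$ whenever $q\gamma^2<2d$. For $r\le r_0$, let $U:=\{u:|u|<1,\ x+ru\in D\}$, and let $G$ be an independent centred Gaussian variable of variance $\log(r_0/r)$. On $U$, the kernels of $X(x+r\,\cdot)$ and $X(x_0+r_0\,\cdot)+G$ differ by at most $2\|g\|_\infty$. A fixed sphere almost surely has no mass, so
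\[
\E\big[\big(r^{-d}M_\gamma(B(x,r))\big)^q\big]\lesssim(r_0/r)^{\gamma^2(q^2-q)/2}\;\E\big[\big(r_0^{-d}M_\gamma(x_0+r_0U)\big)^q\big]\,.
\]
The last expectation is at most $r_0^{-dq}\,\E[M_\gamma(B_0)^q]$. For $q\ge0$ this is monotonicity, and for $q<0$ it holds because $U$ is then the whole open unit ball. Finally, $dq-\gamma^2(q^2-q)/2=\xi(q)$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Barral}
J.~Barral.
Moments, continuit\'e, et analyse multifractale des martingales de Mandelbrot.
\emph{Probab. Theory Related Fields} 113 (1999), 535--569.

\bibitem{Berestycki}
N.~Berestycki.
An elementary approach to Gaussian multiplicative chaos.
\emph{Electron. Commun. Probab.} 22 (2017), no.~27, 1--12.

\bibitem{BP}
N.~Berestycki and E.~Powell.
\emph{Gaussian free field and Liouville quantum gravity}.
arXiv:2404.16642.

\bibitem{Bertacco}
F.~Bertacco.
Multifractal analysis of Gaussian multiplicative chaos and applications.
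\emph{Electron. J. Probab.} 28 (2023), 1--36. arXiv:2206.06982.

\bibitem{BMP}
G.~Brown, G.~Michon and J.~Peyri\`ere.
On the multifractal analysis of measures.
\emph{J. Stat. Phys.} 66 (1992), 775--790.

\bibitem{Cai}
C.~Cai.
Single-graph inference for fractal Gaussian networks.
arXiv:2610.11597.

\bibitem{DKRV}
F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas.
Liouville quantum gravity on the Riemann sphere.
\emph{Comm. Math. Phys.} 342 (2016), 869--907.

\bibitem{Falconer}
K.~Falconer.
\emph{Techniques in Fractal Geometry}.
Wiley, 1997.

\bibitem{FJ}
K.~Falconer and X.~Jin.
Exact dimensionality and projection properties of Gaussian multiplicative chaos measures.
\emph{Trans. Amer. Math. Soc.} 372 (2019). arXiv:1601.00556.

\bibitem{FP}
U.~Frisch and G.~Parisi.
On the singularity structure of fully developed turbulence.
In \emph{Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics}, North-Holland, 1985.

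\bibitem{Kahane}
J.-P.~Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{KP}
J.-P.~Kahane and J.~Peyri\`ere.
Sur certaines martingales de Benoit Mandelbrot.
\emph{Adv. Math.} 22 (1976), 131--145.

\bibitem{RV}
R.~Rhodes and V.~Vargas.
Gaussian multiplicative chaos and applications: a review.
\emph{Probab. Surv.} 11 (2014), 315--392.

\bibitem{RVnotes}
R.~Rhodes and V.~Vargas.
Lecture notes on Gaussian multiplicative chaos and Liouville quantum gravity.
arXiv:1602.07323.

\bibitem{RoV}
R.~Robert and V.~Vargas.
Gaussian multiplicative chaos revisited.
\emph{Ann. Probab.} 38 (2010), 605--631.

\end{thebibliography}

\end{document}
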